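% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\topmatter
\title
Equivariant plumbing and deformations of degenerations of curves
\endtitle
\endtopmatter
\document

\heading
\S 0 Introduction
\endheading

Put $\Delta_r=\{z\in\bold C \mid |z|<r\}$ and $\Delta=\Delta_1$, and fix
$g\geq 2$. By a degeneration of genus $g$ curves we mean a proper flat morphism
$p:\Cal D\to\Delta_r$ from a smooth surface which is a smooth family of genus
$g$ curves outside the origin. It is minimal if $p^{-1}(0)$ contains no
$(-1)$-curve. Its monodromy around the origin defines a conjugacy class
$\Gamma(p)$ in the mapping class group. (All homeomorphisms of surfaces below
preserve orientation.) Matsumoto and Montesinos [MM] showed that $\Gamma(p)$
determines the topological type of a minimal degeneration. Terasoma
[T, Theorem 5.1] showed that two minimal degenerations with the same
$\Gamma(p)$ are even connected by a chain of smooth holomorphic deformations.
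In this paper we give a short proof of Terasoma's theorem by writing the
deformations down. Near the special fiber, three of them suffice.

The proof in [T] builds moduli stacks of pointed curves with a cyclic action
and a level structure, and proves a connectedness theorem for them. It then
deforms the moduli map from one versal deformation space to the next, using the
valencies and screw numbers of [MM]. The closest later work known to us is that
of Ashikaga and Matsumoto [AM, Theorems 5.17 and 6.12]. They describe the same
strata and moduli maps by means of Teichm\"uller spaces and a universal family
over the Deligne--Mumford orbifold.

Our proof needs no moduli space, versal deformation or classification of
pseudo-periodic maps. We cut the stable model into its necks $xy=t^n$ and a
family $Y_t$ of smooth curves with local coordinates, and we deform the second
part while the necks stay fixed. Replacing $Y_t$ by $Y_{ut}$ deforms this
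family to a constant one. The two constant families are then joined by scaling
the Beltrami differential of one extremal quasiconformal map.

The passage to the stable model with its cyclic action, and back by a quotient
and a resolution, is taken from [T]. Plumbing combined with Beltrami
differentials is standard (see [W]), and Takamura [Ta] constructs degenerations
with given monodromy as cyclic quotients. Deducing equivariance from the
uniqueness of extremal maps is a classical device in the study of fixed loci in
Teichm\"uller space (cf. [H]). No result of [T], [MM] or [AM] is used, and the
classical theorems we need are stated where they are applied.

The paper is arranged as follows. In \S 1 we choose coordinates at the nodes.
In \S 2 we show that deforming the complement of the necks gives a smooth
deformation of minimal degenerations. In \S 3 we obtain an equivariant
quasiconformal map from the monodromy, and in \S 4 we turn it into a
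holomorphic family. The main theorem is stated and proved in \S 5. The argument
of [T] tacitly shrinks $\Delta$. We prove the theorem over $\Delta_r$ for every
$r<1$, and show by an example that $r=1$ cannot be allowed.

\heading
\S 1 Coordinates at the nodes of a stable model
\endheading

Let $p:\Cal D\to\Delta$ be a degeneration. We recall the stable reduction
theorem ([DM], [BHPV, III.10]). For some $m\geq 1$, and then for all its
multiples, the pull back of $p$ by $z=t^m$ is bimeromorphic over a small disk
to a unique family of stable curves $\Cal C\to\Delta_\delta$, with which it
agrees over $t\neq 0$. By uniqueness, the group $G$ of $m$-th roots of unity
acts on $\Cal C$ with $t\circ\gamma=\gamma t$, and $\Cal C/G$ is bimeromorphic
to $\Cal D$ over the $z$-disk. The surface $\Cal C$ is normal. At a node of the
special fiber $C$ it has an equation $xy=t^n$, where $n\geq1$ is determined by
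the germ of the surface. We decrease $\delta$ whenever necessary.

Let $\tilde C$ be the normalization of $C$, and let $B\subset\tilde C$ be the
inverse image of the nodes, which may be empty. We regard $b\in B$ as a branch
of $C$ at a node. We write $\bar b$ for the other branch and $n_b$ for the
exponent of the node. Thus $n_b=n_{\bar b}=n_{\gamma b}$ for $\gamma\in G$.

\proclaim{Lemma 1.1}
The equations $x_bx_{\bar b}=t^{n_b}$ of $\Cal C$ at the nodes, where $x_b$
restricts to a coordinate on the branch $b$, can be chosen so that
$$
x_{\gamma b}\circ\gamma=c_{\gamma,b}\,x_b,\qquad
c_{\gamma,b}\,c_{\gamma,\bar b}=\gamma^{n_b}
\qquad(\gamma\in G,\ b\in B)
\tag 1.1
$$
with constants $c_{\gamma,b}$ of modulus one.
\endproclaim

\demo{Proof}
Start with any such equations. The functions $x_{\gamma b}\circ\gamma$ and
$x_b$ have the same divisor, namely $n_b$ times the branch $\bar b$. By
normality their ratio is a unit. Write it uniquely as
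$c_{\gamma,b}\exp(l_{\gamma,b})$, where $c_{\gamma,b}$ is a constant of
modulus one and the holomorphic germ $l_{\gamma,b}$ takes a real value at the
node. Uniqueness gives the second equality of (1.1), and also
$$
l_{\gamma,b}+l_{\gamma,\bar b}=0,\qquad
l_{\eta\gamma,b}=l_{\eta,\gamma b}\circ\gamma+l_{\gamma,b}
\qquad(\eta\in G).
$$
Hence the averages $L_b=\frac1m\sum_{\eta\in G}l_{\eta,b}$ satisfy
$L_b+L_{\bar b}=0$ and $L_b=L_{\gamma b}\circ\gamma+l_{\gamma,b}$.
Replace $x_b$ by $x_b\exp(L_b)$. \qed
\enddemo

We call the $G$-set $B$, together with $b\mapsto\bar b$, the $n_b$ and the
$c_{\gamma,b}$, the neck data.

\heading
\S 2 Plumbing and simultaneous minimal models
\endheading

In this section the neck data are fixed, and $D$ is a disk with coordinate $u$
on which $G$ acts trivially.

\demo{Definition}
A smooth deformation over $\Delta_r$ is a proper flat morphism
$e=(z,u):\Cal E\to\Delta_r\times D$ of relative dimension one such that
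\roster
\item $u:\Cal E\to D$ is smooth, and
\item $e$ is smooth over $(\Delta_r-\{0\})\times D$.
\endroster
We say that it joins any two of its slices $\Cal E_u\to\Delta_r$.
\enddemo

\demo{Definition}
Let $T$ be a complex manifold with a $G$-action. A framed family over $T$ is a
$G$-equivariant proper smooth family $Y\to T$ of possibly disconnected curves,
together with disjoint open sets $U_b\subset Y$ $(b\in B)$ and holomorphic
functions $x_b$ on $U_b$, such that
\roster
\item $x_b$ identifies $U_b$ with $\Delta_\rho\times T$ over $T$, for some
$\rho>0$ independent of $b$, and
\item $\gamma U_b=U_{\gamma b}$ and $x_{\gamma b}\circ\gamma=c_{\gamma,b}x_b$.
\endroster
We allow $\rho$ to be decreased.
\enddemo

Let $T$ be $\Delta_\delta$ or $\Delta_\delta\times D$, with first coordinate
$t$, and take $\delta$ so small that $\delta^{n_b}<\rho^2/4$ for all $b$. For
each pair $\{b,\bar b\}$ consider the neck
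$$
N_b=N_{\bar b}=\{(x_b,x_{\bar b},\tau)\in\Delta_\rho^2\times T \mid
x_bx_{\bar b}=t(\tau)^{n_b}\}.
$$
The complement of its core $\{|x_b|,|x_{\bar b}|\leq\rho/2\}$ consists of two
disjoint collars $A_b$ and $A_{\bar b}$, where
$A_b=\{\rho/2<|x_b|<\rho\}\times T$. Given a framed family $Y$, remove the
sets $\{|x_b|\leq\rho/2\}$ from $Y$ and attach the necks along the collars. The
result is the plumbing $P(Y)\to T$. It is a proper family of curves, smooth
except where $x_b=x_{\bar b}=t=0$, and $G$ acts on it by (1.1). For small $t$
it does not change when $\rho$ is decreased.

\proclaim{Lemma 2.1}
The stable model $\Cal C$ is $G$-isomorphic to $P(Y)$ for a framed family $Y$
over $\Delta_\delta$ whose fiber at $0$ is $\tilde C$ with the coordinates
$x_b$ of Lemma 1.1.
\endproclaim

\demo{Proof}
For small $\rho$ and $\delta$, Lemma 1.1 embeds the necks disjointly and
equivariantly in $\Cal C$. Remove their cores, and attach
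$U_b=\Delta_\rho\times\Delta_\delta$ along each collar $A_b$. This gives $Y$,
and plumbing reverses the operation. \qed
\enddemo

\proclaim{Proposition 2.2}
Let $Y$ be a framed family over $\Delta_\delta\times D$, and let $Y^u$ be its
restriction to $\Delta_\delta\times\{u\}$. There is a smooth deformation
$\Cal E$ over $\Delta_{\delta^m}$ such that every slice $\Cal E_u$ is minimal
and is bimeromorphic to $P(Y^u)/G$ over the disk.
\endproclaim

\demo{Proof}
Put $X=P(Y)/G$ and $z=t^m$. The map $(z,u)$ on $X$ is proper, and it is smooth
where $z\neq0$. We shall modify $X$ only over $z=0$.

(1) Resolution. Every point of $X$ has a neighbourhood $W\times D'$, where $W$
is open in a normal algebraic surface, $z$ is a function on $W$, and $u$ is the
projection to $D'\subset D$. At the nodes this holds because the necks and the
action on them do not depend on $u$. At any other point $q\in P(Y)$ take
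coordinates $(w,t,u)$ with $w(q)=0$. Let $\chi$ be the character of the
stabilizer $G_q$ on the tangent line of the fiber, and replace $w$ by
$\sum_{\gamma\in G_q}\chi(\gamma)^{-1}w\circ\gamma$. The action becomes
$(w,t,u)\mapsto(\chi(\gamma)w,\gamma t,u)$, which proves the assertion.

By Zariski's theorem ([Z], [L]), a normal algebraic surface becomes smooth
after finitely many repetitions of the following operation: blow up the reduced
singular locus and normalize. The operation is intrinsic and commutes with
taking the product with $D'$. Applied to $X$, it yields a manifold $\Cal E$
which is again locally a product in the above sense. So $\Cal E\to D$ is
smooth, and $\Cal E_u$ is a resolution of $P(Y^u)/G$.

(2) Contraction. Let $F^1,\dots,F^k$ be the irreducible components of the set
$\{z=0\}\subset\Cal E$. By the local product structure, the normalization of
this set is smooth and proper over $D$, and its fiber at $u$ is the
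normalization of $\{z=0\}\cap\Cal E_u$. By Ehresmann's theorem it is a
topologically trivial bundle. Therefore
$$
\text{for each $u$, the divisors $F^j_u=F^j|_{\Cal E_u}$ are reduced,
irreducible and distinct.}
\tag 2.1
$$
Since $F^j\to D$ is proper and flat, the arithmetic genus and the
self-intersection of $F^j_u$ do not depend on $u$. If $F^j_u$ is a $(-1)$-curve
for one $u$, then by (2.1) it is one for all $u$. In that case $F^j\to D$ is a
$\bold P^1$-bundle whose normal bundle has degree $-1$ on the fibers. The
theorem of Nakano and Fujiki ([N], [FN]) says that such a divisor is the
exceptional divisor of the blowing up of a complex manifold $\Cal E'$ along a
copy of its base $D$.

The functions $z,u$ descend to $\Cal E'$. The center is a section of
$u:\Cal E'\to D$, so this map is still smooth, and $\Cal E'_u$ is the
contraction of $F^j_u$ in $\Cal E_u$. Properness and (2.1) persist, and $k$
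drops by one. After finitely many steps all slices are minimal. Finally $(z,u)$
is flat, being a map from a smooth threefold to a smooth surface with
one-dimensional fibers. \qed
\enddemo

\heading
\S 3 Monodromy and extremal quasiconformal maps
\endheading

A multicurve on a closed surface $S$ of genus $g$ is a disjoint union of
essential, pairwise non-isotopic simple closed curves. We use two elementary
facts ([FM, \S 3.6]) and Teichm\"uller's theorem ([A]).
\roster
\item"(a)" Let $V,V'$ be multicurves. If a product of nonzero powers of the
Dehn twists about the components of $V$ is isotopic to such a product for $V'$,
then an isotopy of $S$ carries $V$ to $V'$ and matches the exponents.
\item"(b)" If two isotopic homeomorphisms of $S$ preserve a multicurve $V$,
their restrictions to $S-V$ are isotopic.
\item"(c)" Consider two Riemann surfaces of negative Euler characteristic, each
obtained from a compact connected one by removing finitely many points. Every
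isotopy class of homeomorphisms between them contains exactly one extremal map,
that is, one quasiconformal map of least maximal dilatation.
\endroster

Let $p_1,p_2$ be two degenerations. We use the same $m$ for both, and attach an
index $i=1,2$ to the objects of \S 1.

\proclaim{Proposition 3.1}
If $\Gamma(p_1)=\Gamma(p_2)$, there is a $G$-equivariant quasiconformal
homeomorphism $h:\tilde C_1\to\tilde C_2$ such that $h(B_1)=B_2$,
$h(\bar b)=\overline{h(b)}$ and $n_{h(b)}=n_b$.
\endproclaim

\demo{Proof}
First consider one degeneration, with $\Cal C=P(Y)$. Let $\Cal V\subset\Cal C$
be the union of the subsets $\{|x_b|=|x_{\bar b}|\}$ of the necks. It is
$G$-invariant. Its complement is $Y$ with the disks $|x_b|\leq|t|^{n_b/2}$
removed. By Ehresmann's theorem and a radial stretching, $\Cal C-\Cal V$ is
therefore a topologically trivial bundle over $\Delta_\delta$ with fiber
$C^0=\tilde C-B$. Fix a trivialization which is the identity over $0$.

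Take $0<s<\delta$, and put $S=\Cal C_s$ and $V=S\cap\Cal V$. Then $V$ has one
circle for each node, and $S-V$ is identified with $C^0$. The two sides of a
circle correspond to the punctures $b,\bar b$. By stability each component of
$C^0$ has negative Euler characteristic, so $V$ is a multicurve.

Let $\sigma=\exp(2\pi\sqrt{-1}/m)\in G$. Transport the pair $(S,V)$
counterclockwise along the circle $|t|=s$ through the angle $2\pi/m$, and
return to $S$ by $\sigma^{-1}$. This gives a homeomorphism $\phi$ of $(S,V)$
which represents $\Gamma(p)$. It has two properties.
\roster
\item The restriction of $\phi$ to $S-V=C^0$ is isotopic to $\sigma^{-1}$.
Indeed, in our trivialization the transport is isotopic to the identity, and
the maps $\sigma:\Cal C_t-\Cal V\to\Cal C_{\sigma t}-\Cal V$ $(0\leq t\leq s)$
form an isotopy starting at $\sigma|_{C^0}$.
\item The power $\phi^m$ is isotopic to the product of the right Dehn twists
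about the circles of $V$, with exponents $n_b$. Indeed, $\phi^m$ is the
monodromy of $\Cal C$, and this is the Picard--Lefschetz description of the
monodromy of $xy=t^{n_b}$ ([ACG, X.9]).
\endroster

By assumption there is a homeomorphism $f:S_1\to S_2$ such that
$f\phi_1f^{-1}$ is isotopic to $\phi_2$. Compare the $m$-th powers. By (2) and
(a), we may assume that $f(V_1)=V_2$ and that $f$ matches the exponents. By (1)
and (b), the restriction $f:C^0_1\to C^0_2$ is then isotopic to
$\sigma^{-1}f\sigma$.

On each component of $C_1^0$, let $h$ be the extremal map isotopic to $f$.
Since $\sigma$ acts conformally on both curves, $\sigma^{-1}h\sigma$ is also
extremal on each component, and it is isotopic to $h$. By (c) it equals $h$.
The map $h$ extends quasiconformally over the punctures, where it induces the
same bijection as $f$. \qed
\enddemo

\heading
\S 4 A framed family through the two special fibers
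\endheading

Assume $\Gamma(p_1)=\Gamma(p_2)$, and identify $B_1$ with $B_2$ by $h$. Let
$x_b,c_{\gamma,b}$ and $y_b,c'_{\gamma,b}$ be given by Lemma 1.1 for
$\Cal C_1$ and $\Cal C_2$ respectively.

\proclaim{Proposition 4.1}
After multiplying the $y_b$ by constants, without changing the equations
$y_by_{\bar b}=t^{n_b}$, the two neck data coincide, and there is a framed
family $Z$ over a disk $D=\Delta_R$, $R>1$, whose fibers at $0$ and $1$ are
$(\tilde C_1,x_b)$ and $(\tilde C_2,y_b)$.
\endproclaim

\demo{Proof}
(1) The curves. The Beltrami differential $\nu$ of $h$ is $G$-invariant. Choose
$R>1$ with $R\|\nu\|_\infty<1$. We recall how the differentials $u\nu$ define a
complex structure on $Z=\tilde C_1\times D$. Let $x$ be a chart of $\tilde C_1$
onto a disk centered at $0$. Express $\nu$ in this chart and extend it by zero
to $\bold C$. By the theorem of Ahlfors and Bers [AB], there is a unique
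quasiconformal homeomorphism $w^u$ of $\bold C$ with Beltrami coefficient
$u\nu$ such that $w^u(0)=0$ and $w^u(x)/x\to1$ as $x\to\infty$. Moreover
$w^u(x)$ is continuous in $(x,u)$ and holomorphic in $u$.

We take the maps $(w^u(x),u)$ as charts of $Z$. A transition function
$\Psi(w,u)$ is continuous, holomorphic in $w$, and holomorphic along each graph
$w=w^u(x)$. As $\partial_w\Psi$ is continuous by Cauchy's formula, the complex
derivative $\partial_u\Psi$ exists and equals
$\frac{d}{du}\Psi(w^u(x),u)-\partial_w\Psi\cdot\frac{d}{du}w^u(x)$. So $\Psi$
is holomorphic, and $Z\to D$ is a proper smooth family. The group $G$ permutes
the charts and hence acts holomorphically. We have $Z_0=\tilde C_1$, and $h$ is
an equivariant isomorphism from $Z_1$ to $\tilde C_2$.

(2) The coordinates. Let $w_b$ be the function $w^u(x_b)$ obtained from the
chart $x_b$. It is a fiber coordinate vanishing on $\{b\}\times D$, and it
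equals $x_b$ on $Z_0$. By uniqueness of $w^u$, multiplying a chart by a
constant of modulus one multiplies the resulting function by the same constant.
Hence
$$
w_{\gamma b}\circ\gamma=c_{\gamma,b}\,w_b .
$$
On $Z_1=\tilde C_2$ write $y_b=w_b\,v_b(w_b)$, where $v_b$ is a convergent
power series with $v_b(0)\neq0$. Then
$$
c_{\gamma,b}\,v_{\gamma b}(c_{\gamma,b}w)=c'_{\gamma,b}\,v_b(w).
\tag 4.1
$$
Put $w=0$ and multiply the equations for $b$ and $\bar b$. By (1.1), the number
$v_b(0)v_{\bar b}(0)$ depends only on the $G$-orbit of the node. Choose a
square root $\kappa_b$ of it which also depends only on this orbit, and
multiply $y_b$ by $\kappa_b/v_b(0)$. This preserves $y_by_{\bar b}$, and now
$v_b(0)=\kappa_b$. So (4.1) gives $c'_{\gamma,b}=c_{\gamma,b}$ and
$v_{\gamma b}(c_{\gamma,b}w)=v_b(w)$.

Choose $a_b=\log v_b$ with $a_b(0)$ constant on $G$-orbits. Then
$a_{\gamma b}(c_{\gamma,b}w)=a_b(w)$. Therefore the functions
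$$
w_b\exp\bigl(u\,a_b(w_b)\bigr)
$$
are fiber coordinates along the sections $\{b\}\times D$ which transform as in
(1.1). They equal $x_b$ for $u=0$ and $y_b$ for $u=1$. Decrease $R$ slightly.
By compactness, for small $\rho$ they identify disjoint neighbourhoods of the
sections with $\Delta_\rho\times D$. \qed
\enddemo

\heading
\S 5 The main theorem
\endheading

\proclaim{Theorem 5.1 (Terasoma)}
Let $p_i:\Cal D_i\to\Delta$ $(i=1,2)$ be minimal degenerations of genus
$g\geq2$ curves with $\Gamma(p_1)=\Gamma(p_2)$, and let $0<r<1$. Then there are
smooth deformations $e_j:\Cal E_j\to\Delta_r\times D_j$ $(j=1,\dots,k)$, where
each $D_j$ is the unit disk, and a number $0<\epsilon<1$, such that
\roster
\item $(\Cal E_j)_\epsilon$ and $(\Cal E_{j+1})_{-\epsilon}$ are isomorphic
over $\Delta_r$ for $j<k$, and
\item $(\Cal E_1)_{-\epsilon}$ and $(\Cal E_k)_\epsilon$ are isomorphic over
$\Delta_r$ to the restrictions of $p_1$ and $p_2$ respectively.
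\endroster
One can take $k=5$, and $k=3$ if $r$ is sufficiently small.
\endproclaim

\demo{Proof}
Take the coordinates and the family $Z\to D$ of Proposition 4.1, and write
$\Cal C_i=P(Y_i)$ by Lemma 2.1. For small $\delta$ we have three framed
families over $\Delta_\delta\times D$, all with the same neck data. Their
fibers at $(t,u)$ are
$$
(Y_1)_{ut},\qquad Z_u,\qquad (Y_2)_{ut}.
$$
That is, they are the pull backs of $Y_1$, $Z$, $Y_2$ by the equivariant maps
$(t,u)\mapsto ut$, $u$, $ut$. In all three cases the necks to be attached are
$x_bx_{\bar b}=t^{n_b}$, independent of $u$.

The first family restricts to $Y_1$ at $u=1$, and to the constant family
$\Delta_\delta\times Z_0$ at $u=0$. The second restricts to
$\Delta_\delta\times Z_0$ at $u=0$, and to $\Delta_\delta\times Z_1$ at $u=1$.
The third restricts to $\Delta_\delta\times Z_1$ at $u=0$, and to $Y_2$ at
$u=1$. Apply Proposition 2.2 to each. Minimal degenerations of positive genus
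which are bimeromorphic over the disk are isomorphic over it ([BHPV, III.8]).
So we obtain a chain of three smooth deformations from $p_1$ to $p_2$ over
$\Delta_{r_0}$, where $r_0=\delta^m$. This settles the case $r\leq r_0$.

If $r_0<r<1$, put $\lambda=r_0/r$ and pull this chain back by
$z\mapsto\lambda z$. We get a chain over $\Delta_r$ from $\lambda^*p_1$ to
$\lambda^*p_2$. Let $D'$ be the open disk with diameter $(0,1/r)$, and pull
$p_i$ back by $\Delta_r\times D'\ni(z,u)\mapsto uz$. The total space is open in
$\Cal D_i\times D'$, so this is a smooth deformation. It joins $p_i$ to
$\lambda^*p_i$, and supplies the two remaining links.

Finally, identify the $j$-th parameter disk with the unit disk so that its two
marked points become $-\epsilon_j$ and $\epsilon_j>0$, in the order of the
chain. Put $\epsilon=\max_j\epsilon_j$ and pull back by
$u\mapsto(\epsilon_j/\epsilon)u$. \qed
\enddemo

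\demo{Remark}
The statement is false for $r=1$, so some shrinking of $\Delta$ is necessary in
any formulation. Let $p_1$ be the family of compact hyperelliptic curves
$$
y^2=(x^2-z)(x^{2g}-1),\qquad z\in\Delta,
$$
and let $p_2$ be its pull back by $z\mapsto z/2$. These are minimal
degenerations with the same monodromy. By Royden's theorem [R], a holomorphic
map from a disk to Teichm\"uller space does not increase distances, for the
Poincar\'e and Teichm\"uller metrics. A chain over all of $\Delta$ would thus
bound the Teichm\"uller distance in moduli space between $p_1^{-1}(z)$ and
$p_2^{-1}(z)$, uniformly in $z\neq0$. But as $z\to1$, the second curve tends to
a smooth curve, while the first tends to a stable curve with two nodes and so
leaves every bounded set.
\enddemo

\Refs
\widestnumber\key{BHPV}

\ref\key A \by W. Abikoff
\book The real analytic theory of Teichm\"uller space
\bookinfo Lecture Notes in Math. 820 \publ Springer \yr 1980 \endref

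\ref\key AB \by L. Ahlfors and L. Bers
\paper Riemann's mapping theorem for variable metrics
\jour Ann. of Math. \vol 72 \yr 1960 \pages 385--404 \endref

\ref\key ACG \by E. Arbarello, M. Cornalba and P. Griffiths
\book Geometry of algebraic curves II \publ Springer \yr 2011 \endref

\ref\key AM \by T. Ashikaga and Y. Matsumoto
\paper Universal degeneration of Riemann surfaces and fibered complex surfaces
\paperinfo arXiv:2301.00381 \endref

\ref\key BHPV \by W. Barth, K. Hulek, C. Peters and A. Van de Ven
\book Compact complex surfaces \bookinfo 2nd ed. \publ Springer \yr 2004 \endref

\ref\key DM \by P. Deligne and D. Mumford
\paper The irreducibility of the space of curves of given genus
\jour Publ. Math. IH\'ES \vol 36 \yr 1969 \pages 75--109 \endref

\ref\key FM \by B. Farb and D. Margalit
\book A primer on mapping class groups \publ Princeton Univ. Press
\yr 2012 \endref

\ref\key FN \by A. Fujiki and S. Nakano
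\paper Supplement to ``On the inverse of monoidal transformation''
\jour Publ. RIMS \vol 7 \yr 1971/72 \pages 637--644 \endref

\ref\key H \by W. J. Harvey
\paper On branch loci in Teichm\"uller space
\jour Trans. Amer. Math. Soc. \vol 153 \yr 1971 \pages 387--399 \endref

\ref\key L \by J. Lipman
\paper Desingularization of two-dimensional schemes
\jour Ann. of Math. \vol 107 \yr 1978 \pages 151--207 \endref

\ref\key MM \by Y. Matsumoto and J. M. Montesinos-Amilibia
\book Pseudo-periodic maps and degeneration of Riemann surfaces
\bookinfo Lecture Notes in Math. 2030 \publ Springer \yr 2011 \endref

\ref\key N \by S. Nakano
\paper On the inverse of monoidal transformation
\jour Publ. RIMS \vol 6 \yr 1970/71 \pages 483--502 \endref

\ref\key R \by H. L. Royden
\paper Automorphisms and isometries of Teichm\"uller space
\inbook Advances in the theory of Riemann surfaces
\bookinfo Ann. of Math. Studies 66 \yr 1971 \pages 369--383 \endref

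\ref\key Ta \by S. Takamura
\paper Towards the classification of atoms of degenerations, II
\paperinfo RIMS preprint \yr 2001 \endref

\ref\key T \by T. Terasoma
\paper Degeneration of curves and analytic deformations
\paperinfo arXiv:math/9801118 \endref

\ref\key W \by S. A. Wolpert
\paper Infinitesimal deformations of nodal stable curves
\paperinfo arXiv:1204.3680 \endref

\ref\key Z \by O. Zariski
\paper The reduction of the singularities of an algebraic surface
\jour Ann. of Math. \vol 40 \yr 1939 \pages 639--689 \endref

\endRefs
\enddocument
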